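\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bn}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\coLip}{\operatorname{coLip}}
\newcommand{\suc}{\operatorname{succ}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz quotients of nonseparable Banach spaces]{On Lipschitz quotients of nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space, of arbitrary density, fails to be an Asplund space if and only if every separable Banach space is a Lipschitz quotient of it. This is the converse of a theorem of Bates, Johnson, Lindenstrauss, Preiss and Schechtman, and it characterizes Asplund spaces among all Banach spaces in purely metric terms. The problem cannot be reduced to separable spaces by passing to a linear quotient, since all the separable quotients of a non-Asplund space may be reflexive. We also show that if a Banach space of arbitrary density contains $\ell_1(\kappa)$, then every complete geodesic space of density at most $\kappa$ is a Lipschitz quotient of it, with constants arbitrarily close to $1$. Applications to Grothendieck spaces, to $C(K)$-spaces and to the separable quotient problem are given.
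\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Banach spaces are real throughout. A Lipschitz map $F$ from a Banach space $X$ to a metric space $(M,d)$ is a \emph{Lipschitz quotient map} if there is a constant $C$ such that for all $x\in X$ and $y\in M$ one can find $x'\in X$ with
\[
F(x')=y\quad\text{and}\quad\|x'-x\|\le C\,d(F(x),y).
\]
The infimum of these constants is denoted $\coLip(F)$, and $M$ is called a \emph{Lipschitz quotient} of $X$. Recall that $X$ is an \emph{Asplund space} if each of its separable subspaces has a separable dual, or equivalently if $X^*$ has the Radon--Nikod\'ym property. We refer to \cite{BL} for background.

Two theorems delimit the class of spaces that have all separable Banach spaces as Lipschitz quotients. Bates, Johnson, Lindenstrauss, Preiss and Schechtman deduced from Preiss' differentiability theorem \cite{Pr} that a Banach space which is a Lipschitz quotient of an Asplund space is Asplund (\cite[Theorem 3.18]{BJLPS}, see also \cite[Theorem 3.8.7]{BL}). In the other direction, Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS} showed that a separable Banach space containing $\ell_1$ has every separable Banach space as a Lipschitz quotient. The first theorem holds for all Banach spaces, and the gap between the two is the following problem.

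\begin{problem}\label{P:main}
Let $X$ be an arbitrary Banach space which is not Asplund. Is every separable Banach space a Lipschitz quotient of $X$?
\end{problem}

There are two obstacles. A non-Asplund space need not contain $\ell_1$ \cite{Ja74}. Moreover, the hypothesis is about a separable \emph{subspace} of $X$, whereas the conclusion asks for a map that is open at \emph{every} point of $X$. This second obstacle is present even when $X$ contains $\ell_1$. A separable space containing $\ell_1$ has $C[0,1]$ as a linear quotient \cite{Pe}, but every separable linear quotient of a Grothendieck space is reflexive. The theorem of \cite{JLPS} is quoted in \cite{KQ} without a separability assumption on the domain, but we are not aware of a published proof in that generality.

\subsection{Content of the article}
Our main result answers Problem \ref{P:main} affirmatively.

\begin{mainthm}\label{T:A}
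For a Banach space $X$ of arbitrary density the following are equivalent.
\begin{enumerate}[i)]
\item $X$ is not an Asplund space.
\item $\ell_1$ is a Lipschitz quotient of $X$.
\item Every complete separable geodesic metric space is a Lipschitz quotient of $X$.
\end{enumerate}
The maps in iii) can be chosen with $\Lip(F)\coLip(F)$ bounded by an absolute constant.
\end{mainthm}

In Section \ref{S:2} a theorem of Stegall is used to transfer the problem to a space of bounded functions on a tree. These functions have no continuity properties, and the only perturbations at our disposal are sums of boundedly many indicators from a fixed countable family.

The quotient map is built in Section \ref{S:3}. Its value is the endpoint of a polygonal path, so that, as in \cite{JLPS}, there is a tree behind the construction. The map does not factor exactly through this tree: the earlier sides of the path are allowed to change very slowly. This flexibility, together with a Lipschitz map from $\ell_\infty$ to $c_0$ that breaks ties, is what replaces continuity.

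In Section \ref{S:4} a different and shorter construction gives sharp constants and nonseparable targets when $X$ contains $\ell_1(\kappa)$.

\begin{mainthm}\label{T:B}
Let $\kappa$ be an infinite cardinal, and let $X$ be a Banach space of arbitrary density containing an isomorphic copy of $\ell_1(\kappa)$. For every complete geodesic metric space $M$ of density at most $\kappa$ and every $\vp>0$ there is a Lipschitz quotient map $F\colon X\to M$ with $\Lip(F)\coLip(F)\le1+\vp$.
\end{mainthm}

Section \ref{S:5} contains the applications.

\section{Weights, gates and itineraries}\label{S:2}

\subsection{A model for non-Asplund spaces}
Co-Lipschitz estimates will be obtained from the usual iteration in the open mapping theorem.

\begin{lemma}\label{L:iter}
Let $F\colon X\to M$ be continuous, $C>0$ and $0<\tau<1$. Assume that for all $x\in X$ and $y\in M$ there is $x'\in X$ with
\[
\|x'-x\|\le C\,d(F(x),y)\quad\text{and}\quad d(F(x'),y)\le\tau\, d(F(x),y).
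\]
Then $\coLip(F)\le C/(1-\tau)$.
\end{lemma}

\begin{proof}
Iterating the hypothesis gives a Cauchy sequence of total length at most $C\,d(F(x),y)/(1-\tau)$. Its limit is mapped to $y$.
\end{proof}

Let $S$ be the set of finite sequences of positive integers, including $\emptyset$. Its elements are called \emph{nodes}. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $s\prec t$ if in addition $s\neq t$. The node $s$ followed by $j$ is denoted $s^\frown j$. Put
\[
E=\ell_\infty(S\sqcup\bn).
\]
Let $\one_s\in E$ be the indicator of $\{t\in S: s\preceq t\}$, and let $\one_{[1,N]}\in E$ be the indicator of $\{1,\dots,N\}\subset\bn$.

We use the following consequence of \cite[Theorem 1]{St}.

\begin{theorem}[Stegall]\label{T:St}
Let $X_0$ be a separable Banach space with nonseparable dual, and let $\gamma>0$. There are norm-one functionals $x^*_\xi\in X_0^*$, $\xi\in\{0,1\}^\bn$, and vectors $v_\beta\in X_0$, indexed by the finite binary words, such that $\|v_\beta\|\le1+\gamma$ and
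\[
|x^*_\xi(v_\beta)-1|\le\gamma\ \text{ if $\xi$ begins with $\beta$,}\qquad |x^*_\xi(v_\beta)|\le\gamma\ \text{ otherwise.}
\]
\end{theorem}

\begin{lemma}\label{L:model}
Assume that $X$ is not Asplund, and let $0<\gamma<1$. There are an operator $T\colon X\to E$ with $\|T\|\le1$ and vectors $x_s$ $(s\in S)$ and $z_N$ $(N\in\bn)$ in $X$ such that
\[
\|x_s\|\le2,\quad\|z_N\|\le4,\quad\|Tx_s-\one_s\|\le\gamma,\quad\|Tz_N-\one_{[1,N]}\|\le\gamma.
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{T:St}, with $\gamma/2$, to a separable subspace of $X$ with nonseparable dual. Extend each $x^*_\xi$ to $X$ with the same norm. For $s=(j_1,\dots,j_m)$ let $\beta(s)$ be the word $0\,1^{j_1}0\cdots1^{j_m}0$. Define
\[
Tx(s)=x^*_{\beta(s)111\cdots}(x)\quad(s\in S),\qquad Tx(k)=x^*_{1^k000\cdots}(x)\quad(k\in\bn),
\]
and take $x_s=v_{\beta(s)}$ and $z_N=v_1-v_{1^{N+1}}$.
\end{proof}

\subsection{Weights and gates}
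Fix a bijection $\nu\colon S\to\bn$. For $g\in E$ the \emph{weight} and the \emph{gate} of a node $s$ are
\[
b_s(g)=\liminf_{j\to\infty}\ \inf_{t\succeq s^\frown j}g(t),\qquad
\theta_s(g)=\sup_{k\ge\nu(s)}g(k)-\limsup_{k\to\infty}g(k).
\]
The subtraction of an upper limit is borrowed from Lindenstrauss' Lipschitz retraction of $\ell_\infty$ onto $c_0$ \cite{Li}. The argument $g$ will usually be omitted.

\begin{lemma}\label{L:weights}
\begin{enumerate}[a)]
\item Each $b_s$ is $1$-Lipschitz, and $\liminf_j b_{s^\frown j}\ge b_s$.
\item Adding $r\one_w$ to $g$ adds $r$ to $b_s$ if $w\preceq s$. It changes no other weight and no gate.
\item Each $\theta_s$ is $2$-Lipschitz, $0\le\theta_s(g)\le2\|g\|$, and $\theta_s(g)\to0$ as $\nu(s)\to\infty$.
\item Let $r>0$. Adding $r\one_{[1,N]}$ to $g$ changes no weight, and no gate $\theta_s$ with $\nu(s)>N$. For fixed $s$ we have $\theta_s(g+r\one_{[1,N]})\to\theta_s(g)+r$ as $N\to\infty$.
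\end{enumerate}
\end{lemma}

\begin{proof}
For a), note that $b_{s^\frown j}\ge\inf_{t\succeq s^\frown j}g(t)$. For b), if $w\not\preceq s$ then at most one term of the lower limit defining $b_s$ is affected. The rest is immediate.
\end{proof}

\subsection{Itineraries}
Fix a separable Banach space $Y\ne\{0\}$ and a countable dense subset $\mathcal D$ of its unit sphere. We put a second tree structure on $S$. Each node $s$ receives an \emph{itinerary} $I(s)$, a finite sequence of distinct nodes that begins with $\emptyset$ and ends with $s$. Each $s\neq\emptyset$ also receives a \emph{label} $(\pi(s),k_s,u_s,y_s)$. If $a$ is a term of $I(s)$ and $c$ is the next term, we put $k_a(s)=k_c$. We also put $k_s(s)=\infty$.

The definition is recursive. Let $I(\emptyset)=(\emptyset)$ and $y_\emptyset=0$. Suppose that $s$ has been treated. Consider the countably many quadruples $(a,k,u,y)$ with
\begin{equation}\label{E:labels}
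a\in I(s),\qquad k,u\in\mathbb Q,\qquad 0\le k\le\min\{u,k_a(s)\},\qquad y\in\mathcal D .
\end{equation}
Label the nodes $s^\frown j$, $j\in\bn$, with these quadruples, using each one infinitely often. If $s^\frown j$ has the label $(a,k,u,y)$, its itinerary is $I(a)$ followed by $s^\frown j$.

Thus $I(a)$ is an initial segment of $I(s)$ whenever $a\in I(s)$. Let
\[
\suc(a)=\{c:\pi(c)=a\},\qquad J_a=\{s: a\in I(s)\}.
\]
The elements of $\suc(a)$ are the \emph{successors} of $a$. The set $J_a$ is the disjoint union of $\{a\}$ and the sets $J_c$, $c\in\suc(a)$, and $k_a(s)=k_c$ for $s\in J_c$.

\begin{lemma}\label{L:itin}
Let $w\preceq t$ and $a\in I(t)$. Then either $w\prec a$, or else $a\in I(w)$ and $k_a(t)\le k_a(w)$.
\end{lemma}

\begin{proof}
This is clear for $t=w$. A term $a\ne t^\frown j$ of $I(t^\frown j)$ belongs to $I(t)$, and $k_a(t^\frown j)\le k_a(t)$ by \eqref{E:labels}. The lemma follows by induction.
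\end{proof}

\section{Lipschitz quotients of non-Asplund spaces}\label{S:3}

\subsection{The map}
Let $\delta=1/100$. If $I(a)$ has $n$ terms, put $\vp_a=\delta^32^{-n}$. The sum of these numbers along any itinerary is at most $\delta^3$. Let
\[
M_a=\sup_{s\in J_a}b_s .
\]
We define functions $W_a$ and $G_a$ on $E$ by induction on the length of $I(a)$. Put $W_\emptyset=\theta_\emptyset$ and $G_\emptyset=M_\emptyset-\delta W_\emptyset$. Assume that $G_a$ is defined. For all $c\in\suc(a)$ put
\begin{align*}
q_c&=k_c+(u_c-k_c)/\vp_a, & \alpha_c&=M_c-G_a-q_c,\\
\lambda_c&=M_c+(\vp_a^{-1}-1)k_c, & Z_c&=\sup\{\lambda_d: d\in\suc(a),\ k_d\le u_c\},\\
R_c&=\sup\{b_s: s\in J_a,\ k_a(s)>u_c\}, & V_c&=\min\{\theta_c,\ u_c+G_a-R_c\},
\end{align*}
and $\rho_c=\lambda_c+\delta V_c$. Then let
\begin{align}
W_c&=\min\Big\{\rho_c-Z_c,\ \inf_{d\in\suc(a)\setminus\{c\}}\max\{\rho_c-\rho_d,\,-\alpha_d\}\Big\},\label{E:W}\\
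G_c&=\max\{G_a+q_c,\ M_c-\delta W_c\}.\label{E:G}
\end{align}
Note that $q_c$ is a constant with $q_c\ge u_c$. All these quantities are finite, since $a$ occurs in the supremum $R_c$ and $\alpha_d\le M_a-G_a$.

The \emph{margin} of $a$ is $m_a=M_a-G_a$. Thus
\begin{equation}\label{E:margin}
m_\emptyset=\delta\theta_\emptyset\ge0,\qquad m_c=\min\{\alpha_c,\delta W_c\}\quad(c\neq\emptyset).
\end{equation}
For $h\in\mathbb R$ and $0\le k\le\infty$ let $\varphi_a(h,k)=\min\{h,(1-\vp_a)k+\vp_ah\}$, so that $\min\{h,k\}\le\varphi_a(h,k)\le h$. Define
\begin{equation}\label{E:F}
\ell_a=\sup_{s\in J_a}\varphi_a\big(b_s-G_a,\,k_a(s)\big),\qquad F=\sum_{a\in S}\ell_a^+\,y_a .
\end{equation}
We call $a$ \emph{active} at $g$ if $m_a(g)>0$. We always have $\ell_a\le m_a$, and $\ell_a>0$ exactly when $a$ is active. The convergence of the series is proved below.

The following picture may help. The point $F(g)$ is the end of a polygonal path with one side for each active node. A node $s\in J_a$ has height $b_s-G_a$ on the side $a$. As this height increases, $s$ pushes the end of the side forward, with speed $1$ up to $k_a(s)$ and with speed $\vp_a$ afterwards. The path turns into the side $c$ only if three things happen. The nodes of $J_c$ push beyond $u_c$, that is $\alpha_c>0$. The nodes that would still have speed $1$ there fall short of $u_c$, and the gate of $c$ is open, that is $V_c>0$. Finally, $c$ has a higher score $\rho_c$ than its competitors.

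The contribution of the nodes that slow down by $u_c$ is
\begin{equation}\label{E:zeta}
\zeta_c:=\vp_a(Z_c-G_a)=\sup_{s\in J_a,\ k_a(s)\le u_c}\big((1-\vp_a)k_a(s)+\vp_a(b_s-G_a)\big).
\end{equation}
Directly from the definitions,
\begin{equation}\label{E:zeta2}
u_c+\vp_a\alpha_c=\vp_a(\lambda_c-G_a)\le\zeta_c\le\max\{\ell_a,u_c\}.
\end{equation}

\subsection{The Lipschitz estimate}

\begin{lemma}\label{L:basic}
Let $a\in S$ and $c\in\suc(a)$.
\begin{enumerate}[a)]
\item $G_a$ is $2$-Lipschitz. The functions $m_a,\ell_a,W_a,\alpha_c,V_c$ are $3$-Lipschitz, and $\zeta_c$ is $3\vp_a$-Lipschitz.
\item $m_c\le m_a-u_c$ and $m_c\le\delta^2V_c\le\delta^2\theta_c$.
\item At most one successor of $a$ is active.
\item If $\eta\ge0$ and $m_c\ge-\eta$, then $|\ell_a-\zeta_c|\le2\eta/\delta^2$. In particular $\ell_a=\zeta_c$ if $c$ is active.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The functions $M_a,\lambda_c,Z_c,R_c$ are $1$-Lipschitz, and $W_\emptyset,G_\emptyset$ are $2$-Lipschitz. If $G_a$ is $2$-Lipschitz, then $\alpha_c$ and $V_c$ are $3$-Lipschitz and $\rho_c$ is $(1+3\delta)$-Lipschitz. Hence $W_c$ is $3$-Lipschitz, and the Lipschitz constant of $G_c$ is at most $\max\{2,1+3\delta\}=2$. The other bounds follow.

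b) We have $m_c\le\alpha_c\le m_a-q_c$. Since $\lambda_c\le Z_c$, we also have $W_c\le\delta V_c$.

c) If $c\neq d$ are active successors of $a$, then $W_c>0$ and $\alpha_d>0$ force $\rho_c>\rho_d$. By symmetry $\rho_d>\rho_c$, which is absurd.

d) Here $\alpha_c\ge-\eta$ and $V_c\ge-\eta/\delta^2$. So $\zeta_c\ge u_c-\vp_a\eta$ by \eqref{E:zeta2}, and
\[
\ell_a\le\max\{\zeta_c,R_c-G_a\}\le\max\{\zeta_c,u_c+\eta/\delta^2\}\le\zeta_c+2\eta/\delta^2 .
\]
For the lower bound, let $s\in J_a$ satisfy $k:=k_a(s)\le u_c$. Put $h=b_s-G_a$ and $\Lambda=(1-\vp_a)k+\vp_ah$. Then
\[
h-\Lambda=(\vp_a^{-1}-1)(\Lambda-k)\ge-(u_c-\Lambda)^+/\vp_a,
\]
so $\ell_a\ge\Lambda-(u_c-\Lambda)^+/\vp_a$. Letting $\Lambda$ approach its supremum $\zeta_c$ gives $\ell_a\ge\zeta_c-\eta$.
\end{proof}

By b) and c), the nodes active at $g$ form a chain $a_0=\emptyset,a_1,a_2,\dots$ with $a_{j+1}\in\suc(a_j)$. It may be empty, finite or infinite. If $j\ge n$ and $a_{j+1}$ exists, then
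\[
\ell_{a_j}=\zeta_{a_{j+1}}\le u_{a_{j+1}}+\vp_{a_j}m_{a_j}\le m_{a_j}-m_{a_{j+1}}+\vp_{a_j}m_{a_n}.
\]
For the last node of a finite chain we use $\ell_{a_j}\le m_{a_j}$. Summing, we obtain
\begin{equation}\label{E:tail}
\sum_{j\ge n}\ell_{a_j}\le2m_{a_n}.
\end{equation}
In particular the series in \eqref{E:F} converges absolutely.

\begin{proposition}\label{P:lip}
The map $F\colon E\to Y$ is $16$-Lipschitz.
\end{proposition}

\begin{proof}
Let $r=\|g-g'\|$. The nodes active at both $g$ and $g'$ form an initial segment of the two chains. If such a node $a$ has a successor that is also active at both points, then $|\ell_a(g)-\ell_a(g')|\le3\vp_ar$ by Lemma \ref{L:basic} a) and d). For the last common node, if there is one, the difference is at most $3r$.

If $c$ is the first node active at $g$ and not at $g'$, then $m_c(g)\le3r$. By \eqref{E:tail}, the part of $F(g)$ from $c$ onwards has norm at most $6r$. The same holds with $g$ and $g'$ exchanged. Hence $\|F(g)-F(g')\|\le(3\delta^3+3+12)r$.
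\end{proof}

\subsection{The co-Lipschitz estimate}
We first show that the successors of an active node cannot all block one another by a definite amount.

\begin{lemma}\label{L:turn}
If $a$ is active, then $\sup_{c\in\suc(a)}m_c\ge0$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_a$ and $\vp=\vp_a$, and let $0<\eta<\ell$. Pick $s\in J_a$ such that $h=b_s-G_a$ satisfies $\varphi_a(h,k_a(s))>\ell-\eta$. Then $h>0$, the number $k^*=\min\{h,k_a(s)\}$ lies in $[0,\ell]$, and $\varphi_a(h,k_a(s))=(1-\vp)k^*+\vp h$. Choose rationals $k\in[0,k^*]$ and $u\in[\ell,\ell+\eta]$ with $(1-\vp)k+\vp h>\ell-\eta$.

By Lemma \ref{L:weights} a) there is a node $d=s^\frown j$, with a label of the form $(a,k,u,y)$, such that $\vp(\lambda_d-G_a)>\ell-\eta$. By \eqref{E:zeta2}, $\alpha_d\ge-2\eta/\vp$. Every $t\in J_a$ with $k_a(t)>u\geq\ell$ satisfies $b_t-G_a\le\ell$, so $V_d\ge0$. Therefore
\begin{equation}\label{E:score}
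\vp(\rho_d-G_a)>\ell-\eta .
\end{equation}

Let $\mathcal C=\{c\in\suc(a):\alpha_c\ge-2\eta/\vp\}$, which contains $d$. For $c\in\mathcal C$,
\[
\ell\ge\varphi_a(q_c+\alpha_c,k_c)\ge\varphi_a(q_c,k_c)-2\eta/\vp=u_c-2\eta/\vp .
\]
So the numbers $k_c$, and with them the scores $\rho_c$, are bounded above on $\mathcal C$. By \eqref{E:zeta2} we also have $\vp(Z_c-G_a)\le\ell+2\eta/\vp$ on $\mathcal C$.

Choose $c\in\mathcal C$ whose score is within $\eta$ of the supremum over $\mathcal C$. By \eqref{E:score},
\[
\rho_c-Z_c\ge-\eta-\eta/\vp-2\eta/\vp^2 .
\]
The infimum in \eqref{E:W} is at least $-\eta$: use the first entry of the maximum for the competitors in $\mathcal C$, and the second entry for the others. Thus $m_c\ge-4\eta/\vp^2$, and $\eta$ was arbitrary.
\end{proof}

The next proposition is the main step. A perturbation by four indicators adds to the path a side of definite length in a prescribed direction, however many sides the path already has.

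\begin{proposition}\label{P:move}
Let $g\in E$, $r>0$ and $y\in\mathcal D$. There are $w,w_1,w_2\in S$, $N\in\bn$ and $\sigma\in[\delta^2r/4,4r]$ such that
\[
g'=g+r\big(\one_w+\tfrac12\one_{w_1}+\tfrac12\one_{w_2}+\one_{[1,N]}\big)
\]
satisfies $\|F(g')-F(g)-\sigma y\|\le\sigma/8$.
\end{proposition}

\begin{proof}
Put $\eta=\delta^6r$. Functions without a prime are evaluated at $g$, those with a prime at $g'$, and $\Delta f=f'-f$.

\medskip
\noindent\emph{Step 1: choice of the new side.}
There is a node $p$ such that
\begin{itemize}
\item $|m_p|\le\eta$, and all the terms of $I(p)$ other than $p$ are active at $g$;
\item $\sum_{a\notin I(p)}\ell_a^+\le2\eta$.
\end{itemize}
Indeed, if no node is active, take $p=\emptyset$ and use \eqref{E:margin}. If the chain of active nodes is finite and nonempty, apply Lemma \ref{L:turn} to its last node. If it is infinite, its margins tend to $0$ by Lemmas \ref{L:basic} b) and \ref{L:weights} c). We then take $p$ far along the chain and use \eqref{E:tail}.

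Pick $s\in J_p$ with $b_s>M_p-\eta$. By Lemma \ref{L:weights} a) there is $e=s^\frown j$ with label $(p,0,0,y)$ and $b_e>M_p-\eta$. Then $q_e=0$ and $M_p-\eta<\lambda_e=M_e\le Z_e\le M_p$. Moreover $\alpha_e\ge-2\eta$, $V_e\ge-\eta$, and $\alpha_d\le m_p\le\eta$ for all $d\in\suc(p)$. It follows that $W_e\ge-2\eta$, and so
\begin{equation}\label{E:e}
-2\eta\le m_e\le\eta,\qquad G_e\le M_p+2\eta .
\end{equation}

Write $I(e)=(a_0,\dots,a_n)$, so that $a_{n-1}=p$ and $a_n=e$. Put
\[
Q_j=\sum_{1\le l\le j}q_{a_l},\qquad P_j=M_{a_j}-\delta W_{a_j}-Q_j\qquad(0\le j\le n).
\]
Unwinding \eqref{E:G} gives the following identity between functions on $E$:
\begin{equation}\label{E:unwind}
G_{a_j}=Q_j+\max_{l\le j}P_l .
\end{equation}
Let $P^*=\max_{l\le n}P_l(g)$, and let $i_1$ be the least index with $P_{i_1}\ge P^*-4\delta r$. If $i_1\ge1$, choose $i_2<i_1$ with $P_{i_2}=\max_{l<i_1}P_l$. If $i_1=0$, let $i_2=0$.

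\medskip
\noindent\emph{Step 2: choice of the perturbation.}
For $l=1,2$ pick $s_l\in J_{a_{i_l}}$ with $b_{s_l}>M_{a_{i_l}}-\eta$. By Lemma \ref{L:weights} we can choose $N$ so large that
\begin{itemize}
\item $\nu(t)\le N$ for $t\in\{a_0,\dots,a_n,s_1,s_2\}$;
\item $\theta_t\le\eta$ whenever $\nu(t)>N$;
\item adding $r\one_{[1,N]}$ raises each of $\theta_{a_0},\dots,\theta_{a_n}$ by at least $r/3$.
\end{itemize}
Next choose three distinct nodes $w=e^\frown j$ and $w_l=s_l{}^\frown j_l$ $(l=1,2)$ such that
\begin{alignat*}{3}
\pi(w)&=e,&\qquad k_w&\ge4r,&\qquad b_w&>M_p-\eta,\\
\pi(w_l)&=a_{i_l},& k_{w_l}&=0,& b_{w_l}&>M_{a_{i_l}}-\eta .
\end{alignat*}
There are infinitely many choices for each of them. Call a node \emph{raised} if it equals or extends one of $w,w_1,w_2$. By taking $j,j_1,j_2$ large we ensure that every raised node $t$ has $\nu(t)>N$.

The nodes $w,w_1,w_2$ are then pairwise incomparable, so $\|g'-g\|\le r$. The weights of the raised nodes increase by $r$ or $r/2$, and the other weights do not change. Every raised node $t$ has $\theta_t'\le\eta$.

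Let $1\le j\le n$, and let $t\in J_{a_{j-1}}$ be raised. We claim that
\begin{equation}\label{E:raised}
k_{a_{j-1}}(t)\le k_{a_j},\quad\text{and the term after $a_{j-1}$ in $I(t)$ is $a_j$ or is raised.}
\end{equation}
Indeed, $t\succeq w^*$ for some $w^*\in\{w,w_1,w_2\}$, and $I(w^*)$ is an initial segment of $I(e)$ followed by $w^*$. Since $a_{j-1}$ is not raised, Lemma \ref{L:itin} gives $a_{j-1}\in I(w^*)$ and $k_{a_{j-1}}(t)\le k_{a_{j-1}}(w^*)\in\{0,k_{a_j}\}$. By the same lemma the next term of $I(t)$ extends $w^*$ or belongs to $I(w^*)$. In the latter case it is $a_j$ or $w^*$. This proves \eqref{E:raised}.

\medskip
\noindent\emph{Step 3: $G_e$ increases less than $b_w$.}
We show that
\begin{equation}\label{E:goal}
\Delta G_e\le r-\delta^2r/3+\eta .
\end{equation}
For every $j$ we have $0\le\Delta M_{a_j}\le r$ and $|\Delta W_{a_j}|\le3r$. If $j<i_1$, it follows that
\begin{equation}\label{E:early}
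P_j'\le P^*-4\delta r+r+3\delta r=P^*+r-\delta r .
\end{equation}
Because of $w_1$ and $w_2$, both $\Delta P_{i_1}$ and $\Delta P_{i_2}$ are at least $r/2-\eta-3\delta r$. By \eqref{E:unwind} and the choice of $i_1$ and $i_2$,
\begin{equation}\label{E:lower}
\Delta G_{a_j}\ge r/2-\eta-7\delta r\ge r/3\qquad\text{for }\max\{i_1-1,0\}\le j\le n .
\end{equation}

Now let $j\ge\max\{i_1,1\}$, and write $c=a_j$ and $a=a_{j-1}$. By \eqref{E:raised} no raised node occurs in the supremum $R_c$, so $\Delta R_c=0$. With \eqref{E:lower} and the choice of $N$, this gives $\Delta V_c\ge r/3$. Put
\[
\omega=\Delta M_c-r+\delta r/3 .
\]
Then $\Delta\rho_c\ge\omega+r$. We examine the entries of \eqref{E:W}.
\begin{itemize}
\item Since $\Delta Z_c\le r$, we have $\rho_c'-Z_c'\ge\rho_c-Z_c+\omega\ge W_c+\omega$.
\item Let $d\in\suc(a)\setminus\{c\}$ be raised. Then $k_d\le k_c\le u_c$ by \eqref{E:raised}, so $\lambda_d'\le Z_c'$. Also $V_d'\le\theta_d'\le\eta$. Hence $\rho_c'-\rho_d'\ge\rho'_c-Z'_c-\eta\ge W_c+\omega-\eta$.
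\item Let $d\in\suc(a)\setminus\{c\}$ not be raised. By \eqref{E:raised}, $J_d$ contains no raised node, so $\Delta M_d=0$. Hence $\Delta(-\alpha_d)=\Delta G_a\ge r/3\ge\omega$. Also $\Delta\rho_d\le3\delta r$, so $\Delta(\rho_c-\rho_d)\ge\omega$.
\end{itemize}
Thus $\Delta W_c\ge\omega-\eta$, and
\[
\Delta P_j\le\Delta M_c+\delta(r-\Delta M_c)-\delta^2r/3+\eta\le r-\delta^2r/3+\eta .
\]
The same bound holds for $j=0$, since $\Delta W_\emptyset\ge r/3$. Together with \eqref{E:early} and \eqref{E:unwind}, this proves \eqref{E:goal}.

\medskip
\noindent\emph{Step 4: the change in $F$.}
Let $h=b_w'-G_e'$. By \eqref{E:e} and \eqref{E:goal},
\[
h\ge\delta^2r/3-4\eta\ge\delta^2r/4 .
\]
Since $M_e'\le M_p+r\le b_w'+\eta$, we have $h\le m_e'\le h+\eta$. Also $m_e'\le\eta+3r<4r\le k_w$. Therefore $a_0,\dots,a_n$ are active at $g'$, and $\sigma:=\ell_e'$ belongs to $[h,4r]$.

Suppose that a successor $c$ of $e$ is active at $g'$. Then $u_c<m_e'<k_w$, so $w$ occurs in the supremum $R_c$, and $0<V_c'\le u_c-h$. Hence $m_c'\le m_e'-u_c\le\eta$. By \eqref{E:tail}, the nodes after $e$ contribute at most $2\eta$ to $F(g')$. By Step 1, the nodes other than $a_0,\dots,a_{n-1}$ contribute at most $2\eta$ to $F(g)$.

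Finally, for $j<n$ we have $\ell'_{a_j}=\zeta'_{a_{j+1}}>0$, and so
\[
|\ell_{a_j}'-\ell_{a_j}^+|\le3\vp_{a_j}r+|\ell_{a_j}-\zeta_{a_{j+1}}| .
\]
By Lemma \ref{L:basic} d), the last term vanishes for $j\le n-3$, and it is at most $4\eta/\delta^2$ for $j\ge n-2$. Since $y_e=y$, we conclude that
\[
\|F(g')-F(g)-\sigma y\|\le3\delta^3r+8\eta/\delta^2+4\eta\le\delta^2r/32\le\sigma/8 .\qedhere
\]
\end{proof}

\begin{theorem}\label{T:banach}
If $X$ is not Asplund and $Y$ is a separable Banach space, there is a map $H\colon X\to Y$ with $\Lip(H)\le16$ and $\coLip(H)\le64/\delta^2$.
\end{theorem}

\begin{proof}
We may assume $Y\neq\{0\}$. Apply Lemma \ref{L:model} with $\gamma=\delta^4$, and put $H=F\circ T$. By Proposition \ref{P:lip}, $\Lip(H)\le16$.

Let $x\in X$ and $v\in Y$, with $D=\|v-H(x)\|>0$. Choose $y\in\mathcal D$ within $1/4$ of $(v-H(x))/D$. Apply Proposition \ref{P:move} to $g=Tx$, $r=D/4$ and $y$, and set
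\[
x'=x+r\big(x_w+\tfrac12x_{w_1}+\tfrac12x_{w_2}+z_N\big).
\]
Then $\|x'-x\|\le8r=2D$, and $\|H(x')-F(g')\|\le48\gamma r\le\sigma/8$. Since $\sigma\le D$,
\[
\|v-H(x')\|\le(D-\sigma)+\frac\sigma4+\frac\sigma8+\frac\sigma8\le\Big(1-\frac{\delta^2}{32}\Big)D .
\]
Lemma \ref{L:iter} finishes the proof.
\end{proof}

\section{Lipschitz quotients of spaces containing $\ell_1(\kappa)$}\label{S:4}

Let $\kappa$ be an infinite cardinal. We identify the compact space $K=\{0,1\}^\kappa$ with the set of subsets of $\kappa$. For $j<\kappa$ define $\chi_j\in C(K)$ by $\chi_j(\xi)=1$ if $j\in\xi$, and $\chi_j(\xi)=-1$ otherwise. The space $C(K)$ has a dense subset of cardinality $\kappa$ made of functions that depend on finitely many coordinates.

\subsection{From $\ell_\infty(K)$ to $C(K)$}

\begin{proposition}\label{P:Phi}
Let $\vp>0$, and let $\mathcal H$ be a dense subset of $C(K)$ of cardinality $\kappa$. There is a $1$-Lipschitz map $\Phi\colon\ell_\infty(K)\to C(K)$ with the following property. For all $g\in\ell_\infty(K)$, $h\in\mathcal H$ and $\eta>0$ there is $j<\kappa$ such that
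\[
\big\|\Phi\big(g+(1+\vp)\|h\|\chi_j\big)-\Phi(g)-h\big\|\le\eta .
\]
\end{proposition}

\begin{proof}
Let $(h_j)_{j<\kappa}$ list each element of $\mathcal H$ infinitely often. Put
\[
\mu_j=h_j-(1+\vp)\|h_j\|\le-\vp\|h_j\|,\qquad\mu_\xi=\sum_{j\in\xi}\mu_j\quad(\xi\in K).
\]
Thus $\mu_\xi$ is a function from $K$ to $[-\infty,0]$. For $g\in\ell_\infty(K)$ let $g^*$ be its upper semicontinuous envelope, and define
\[
v_g(\xi)=\inf_{A\subset\kappa\text{ finite}}g^*(\xi\cup A),\qquad\Phi(g)=\sup_{\xi\in K}\big(v_g(\xi)+\mu_\xi\big).
\]
The supremum is pointwise, and $v_g(\xi)$ is regarded as a constant function. Clearly $|\Phi(g)|\le\|g\|$, and $\Phi$ is $1$-Lipschitz for the supremum norms.

Fix $g$ and $\eta$. We claim that every $\xi_0\in K$ has a neighbourhood $U$ for which there are finite sets $A,B\subset\kappa$ and a continuous function $\phi\le\Phi(g)$ with
\begin{equation}\label{E:cover}
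B\subset\xi\quad\text{and}\quad g^*(\xi\cup A)+\mu_B\le\phi+\eta\qquad\text{for all }\xi\in U .
\end{equation}
If $\sum_{j\in\xi_0}\|h_j\|=\infty$, take a finite $B\subset\xi_0$ with $\mu_B\le-2\|g\|$, and let $A=\emptyset$ and $\phi=-\|g\|$. Otherwise the series $\mu_{\xi_0}$ converges uniformly, and we take $\phi=v_g(\xi_0)+\mu_{\xi_0}$. In this case choose finite sets $B\subset\xi_0$ and $A$ with $\mu_B\le\mu_{\xi_0}+\eta/2$ and $g^*(\xi_0\cup A)<v_g(\xi_0)+\eta/2$. The claim follows from the upper semicontinuity of $\xi\mapsto g^*(\xi\cup A)$.

Cover $K$ by finitely many such neighbourhoods $U_i$, with data $A_i,B_i,\phi_i$. By \eqref{E:cover},
\[
\max_i\phi_i\le\Phi(g)\le\max_i\phi_i+\eta .
\]
As $\eta$ is arbitrary, $\Phi(g)$ is continuous.

Choose $j\notin\bigcup_i(A_i\cup B_i)$ with $h_j=h$. Put $c=(1+\vp)\|h\|$ and $g'=g+c\chi_j$, so that $(g')^*=g^*+c\chi_j$. For every $\xi$,
\[
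v_{g'}(\xi\cup\{j\})+\mu_{\xi\cup\{j\}}\ge v_g(\xi)+c+\mu_\xi+\mu_j=v_g(\xi)+\mu_\xi+h .
\]
Hence $\Phi(g')\ge\Phi(g)+h$.

Conversely, let $\xi\in U_i$. Then $v_{g'}(\xi)\le g^*(\xi\cup A_i)+c\chi_j(\xi)$. If $j\in\xi$, we have $\mu_\xi\le\mu_{B_i}+\mu_j$ and $c+\mu_j=h$. If $j\notin\xi$, we have $\mu_\xi\le\mu_{B_i}$ and $-c\le h$. In both cases \eqref{E:cover} gives $v_{g'}(\xi)+\mu_\xi\le\phi_i+h+\eta$. Hence $\Phi(g')\le\Phi(g)+h+\eta$.
\end{proof}

\subsection{From $C(K)$ to geodesic spaces}
For $\kappa=\aleph_0$ the next proposition is essentially due to Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS}, and so is the idea of factoring through a metric tree. The proof below uses the octahedrality of the norm of $C(K)$ (cf.\ \cite{Go}). It also uses the hyperconvexity of complete $\mathbb R$-trees \cite{Ki}: a $1$-Lipschitz map from a subset of a metric space into such a tree has a $1$-Lipschitz extension to the whole space.

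\begin{proposition}\label{P:geod}
Let $M$ be a complete geodesic metric space of density at most $\kappa$. There is a map $\Psi\colon C(K)\to M$ with $\Lip(\Psi)\le1$ and $\coLip(\Psi)\le1$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of $1$-Lipschitz paths $p\colon[0,l]\to M$, $l\geq0$, that start at a fixed point. The distance between paths defined on $[0,l]$ and $[0,l']$ is $l+l'-2t$, where $[0,t]$ is the largest initial interval on which they agree. This is a complete $\mathbb R$-tree, and the endpoint map $e\colon\mathcal T\to M$ is $1$-Lipschitz.

Let $(f_\alpha,y_\alpha)_{\alpha<\kappa}$ be dense in $C(K)\times M$, where each $f_\alpha$ depends on finitely many coordinates. We build a $1$-Lipschitz map $\psi$ from a subset of $C(K)$ into $\mathcal T$ by transfinite induction. At each stage at most two functions, both depending on finitely many coordinates, are added to its domain. At limit stages we take unions.

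At stage $\alpha$, first extend $\psi$ to $f_\alpha$ by hyperconvexity. Put $r=d(e\psi(f_\alpha),y_\alpha)$. The current domain has fewer than $\kappa$ elements, so there is a coordinate $j$ on which none of them depends. Let $f'_\alpha=f_\alpha+r\chi_j$. Then
\[
\|f_\alpha'-f\|=\|f_\alpha-f\|+r
\]
for every $f$ in the current domain. Define $\psi(f_\alpha')$ to be the path $\psi(f_\alpha)$ followed by a unit speed geodesic to $y_\alpha$. Its distance to $\psi(f_\alpha)$ is $r$, so $\psi$ remains $1$-Lipschitz.

Let $\Psi$ be the continuous extension of $e\psi$ to $C(K)$. For every $\alpha$ we have $\Psi(f_\alpha')=y_\alpha$ and $\|f_\alpha'-f_\alpha\|=d(\Psi(f_\alpha),y_\alpha)$. By density, Lemma \ref{L:iter} applies for all $C>1$ and $\tau\in(0,1)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:A}]
For i)$\Rightarrow$iii), take $\kappa=\aleph_0$ and compose the map of Theorem \ref{T:banach}, for $Y=C(K)$, with the map of Proposition \ref{P:geod}. The product of the constants is at most $1024/\delta^2$. The implication iii)$\Rightarrow$ii) is trivial. Since $\ell_1$ is not Asplund, ii)$\Rightarrow$i) follows from \cite[Theorem 3.18]{BJLPS}.
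\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
We first recall James' blocking argument \cite{Ja64}. Let $(e_j)_{j<\kappa}\subset X$ be equivalent to the unit vector basis of $\ell_1(\kappa)$. For $A\subset\kappa$ with $|A|<\kappa$, let $\beta(A)$ be the infimum of $\|\sum a_je_j\|$ over all finitely supported $(a_j)$ that vanish on $A$ and satisfy $\sum|a_j|=1$. Let $\beta=\sup_A\beta(A)$, and choose $A$ with $(1+\vp)\beta(A)>\beta$. By transfinite induction there are $\kappa$ such combinations with disjoint supports outside $A$ and norms less than $(1+\vp)\beta(A)$. Dividing them by $\beta(A)$, we obtain $(x_j)_{j<\kappa}$ with
\[
\|x_j\|\le1+\vp\qquad\text{and}\qquad\Big\|\sum a_jx_j\Big\|\ge\sum|a_j| .
\]

By the Hahn--Banach theorem there is an operator $T\colon X\to\ell_\infty(K)$ with $\|T\|\le1$ and $Tx_j=\chi_j$. The map $\Phi\circ T$ is $1$-Lipschitz. By Proposition \ref{P:Phi} it satisfies the hypothesis of Lemma \ref{L:iter} for all $C>(1+\vp)^2$ and $\tau\in(0,1)$. Hence $\Psi\circ\Phi\circ T$ is $1$-Lipschitz, and its co-Lipschitz constant is at most $(1+\vp)^2$. Since $\vp$ is arbitrary, the theorem follows.
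\end{proof}

\section{Applications}\label{S:5}

A Lipschitz map onto $\ell_1$ need not extend from a subspace to a larger space. Nevertheless, the Asplund property passes to subspaces, so Theorem \ref{T:A} has the following consequence.

\begin{corollary}
If a closed subspace of $X$ has a non-Asplund Banach space as a Lipschitz quotient, then every separable Banach space is a Lipschitz quotient of $X$.
\end{corollary}

For Grothendieck spaces the linear and the Lipschitz theories are as far apart as possible. All their separable linear quotients are reflexive, whereas we have the following.

\begin{corollary}
Every separable Banach space is a Lipschitz quotient of every nonreflexive Grothendieck space.
\end{corollary}

\begin{proof}
The dual ball of an Asplund space is weak$^*$ sequentially compact \cite{HJ}. So an Asplund Grothendieck space has a weakly compact dual ball, and is reflexive. Now apply Theorem \ref{T:A}.
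\end{proof}

\begin{corollary}
Let $L$ be a compact Hausdorff space.
\begin{enumerate}[i)]
\item $L$ is scattered if and only if $\ell_1$ is not a Lipschitz quotient of $C(L)$.
\item If $L$ maps continuously onto $[0,1]^\kappa$ with $\kappa$ infinite, then every Banach space of density at most $\kappa$ is a Lipschitz quotient of $C(L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $C(L)$ is Asplund if and only if $L$ is scattered \cite{NP}, which gives i). In ii), $C(L)$ contains $C([0,1]^\kappa)$, where the functions $t\mapsto2t_j-1$ span $\ell_1(\kappa)$. So Theorem \ref{T:B} applies.
\end{proof}

The separable quotient problem asks whether every infinite-dimensional Banach space has an infinite-dimensional separable linear quotient. According to the recent preprint \cite{OAI}, a negative answer is consistent with ZFC. We do not settle the Lipschitz version of the problem, but Theorem \ref{T:A} reduces it to the Asplund case.

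\begin{corollary}
If no infinite-dimensional separable Banach space is a Lipschitz quotient of $X$, then $X^*$ has the Radon--Nikod\'ym property.
\end{corollary}

\end{document}
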